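\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof That the Conditional Integrated Likelihood Test Is an
Invariant Limit of Optimal Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Moreira, Sharifvaghefi, and
Ridder (2020) on instrumental variable (IV) regression with heteroskedastic
and autocorrelated (HAC) errors: the conditional integrated likelihood (CIL)
test is invariant and is a limit of weighted-average power (WAP) tests. In
the coordinates of the reverse regression, their weight is Lebesgue measure
and their group acts by affine maps. The CIL statistic and a sequence of WAP
statistics then belong to a single family of integrals, from which both
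claims can be read. The proof covers every over-identified model with a
positive definite variance matrix. It also shows that the approximating
tests can themselves be chosen invariant.
\end{abstract}

\section{Introduction}

When instruments are weak, the usual $t$-test for a structural coefficient
can reject a true null far too often. Moreira (2003) restores correct size
by comparing a test statistic with its null quantile, conditional on a
sufficient statistic for the first-stage coefficients. Since this works for
many statistics, one must still choose among them.

With homoskedastic errors, Andrews, Moreira, and Stock (2006) and
Chamberlain (2007) let invariance guide the choice of procedure. With HAC
errors, Moreira and Moreira (2019) derive WAP tests and find that a poor
weight can make them behave like one-sided tests. Moreira, Sharifvaghefi,
and Ridder (2020), henceforth MSR, recover symmetry by transforming the
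variance matrix together with the data. Their main result, Theorem 3, states
that the resulting CIL test is invariant and is a limit of WAP tests.
Schlemper and Moreira (2026) compute confidence sets from this test.

MSR prepare for their theorem with a theory of relative invariance. They
give the data and the variance matrix a joint density and compute its
multiplier. Their Lemma 1 shows that the weight
$|\Delta|^{k-2}d\Delta\,d\mu$ is relatively invariant under a
linear-fractional action. Their Proposition 3 passes relative invariance
from a continuously distributed statistic to its conditional quantile, given
a boundedly complete sufficient statistic. The improper weight must then be
approximated. We know of no other proof.\footnote{The comparison is with the
argument laid out in the main text of MSR. They give the details in an
online appendix, which we have not seen.}

We use none of these results. We write the alternative in terms of the
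reverse regression and study one integral, $L_\tau$ in (\ref{L}). At
$\tau=1$ it gives the CIL test, and at $\tau>1$ it gives a WAP test for a
proper weight. The group rescales $L_\tau$ by a constant because an affine
map has a constant Jacobian. It rescales the critical value by the same
constant because an orthogonal block-triangular matrix is block diagonal.
Ties have probability zero because $L_\tau$ is strictly convex in the
pivotal statistic. The tests converge because $L_\tau$ is monotone in $\tau$.

Several ingredients are borrowed. The group, the weight
$|\Delta|^{k-2}d\Delta\,d\mu$, and the plan of showing that a statistic and
its quantile share a multiplier are due to MSR. The reverse regression is
classical; see Hahn and Hausman (2002), and Kleibergen and Zivot (2003) for
the effect of the normalization on flat priors. Our Gaussian weights are of
the type used by Andrews and Ploberger (1994). Diffuse limits of Gaussian
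weights appear in Moreira and Moreira (2019) and Andrews and Mikusheva
(2022). Convexity arguments for conditional tests in exponential families go
back at least to Matthes and Truax (1967).

Section \ref{model} sets up the model and the WAP tests. Section \ref{main}
introduces the new coordinates and states the theorem. Section \ref{end}
concludes. The appendix contains the complete proof.

\section{The IV Model and Conditional Tests}\label{model}

\subsection{The HAC-IV Model}

After exogenous controls are partialled out, the model is $y_1=y_2\beta+u$
and $y_2=Z\gamma+v$, where $Z$ holds $k\geq2$ fixed instruments and has full
column rank. We test $\beta=\beta_0$ against $\beta\neq\beta_0$ at level
$\alpha\in(0,1)$. Put $\Delta=\beta-\beta_0$, $\mu=(Z'Z)^{1/2}\gamma$, and
\[
R_0=[R_1:R_2]=(Z'Z)^{-1/2}Z'\,[\,y_1-\beta_0y_2:y_2\,].
\]
As in MSR, the vector $x=\mathrm{vec}(R_0)$ satisfies
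\begin{equation}
x\sim N(m,\Sigma_0),\qquad
m=\begin{pmatrix}\Delta\mu\\ \mu\end{pmatrix},\qquad
\Sigma_0=\begin{pmatrix}\Sigma_{11}&\Sigma_{12}\\
\Sigma_{21}&\Sigma_{22}\end{pmatrix},
\end{equation}
where $(\Delta,\mu)\in\mathbb{R}\times\mathbb{R}^k$ is unknown and
$\Sigma_0$ is known and positive definite. We write $f_m$ for the density of
$x$ and $E_m$ for the expectation. Thus $f_0$ and $E_0$ refer to $m=0$.

By the partitioned inverse formula, the statistics $S$ and $T$ of MSR are
\begin{equation}
S=\Sigma_{11}^{-1/2}R_1,\qquad
T=(\Sigma_{22}-\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12})^{-1/2}
(R_2-\Sigma_{21}\Sigma_{11}^{-1}R_1).
\end{equation}
So $(S',T')'=Wx$, where $W$ is block lower triangular and
$W\Sigma_0W'=I_{2k}$. Equivalently, $W'W=\Sigma_0^{-1}$. We regard any
function of $x$ also as a function of $(s,t)$. Under the null,
$S\sim N(0,I_k)$ is independent of $T$, and the mean of $T$ ranges over
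$\mathbb{R}^k$ as $\mu$ does.

\subsection{Similar Tests and WAP Tests}

A test is a measurable function $\varphi$ of the data with values in
$[0,1]$. It is \emph{similar} if $E_m\varphi=\alpha$ whenever $\Delta=0$.
Let $U\sim N(0,I_k)$. The \emph{conditional test} based on a statistic
$\psi$ rejects when $\psi(S,T,\Sigma_0)>\kappa_\psi(T,\Sigma_0)$, where
\begin{equation}\label{kappa}
\kappa_\psi(t,\Sigma_0)=
\min\{c:P(\psi(U,t,\Sigma_0)\leq c)\geq1-\alpha\}.
\end{equation}
This test is unchanged if $\psi$ is multiplied by a positive function of
$(T,\Sigma_0)$.

For a probability measure $w$ on $(\Delta,\mu)$, let $f_w=\int f_m\,dw$. The
weighted-average power of $\varphi$ is
$\int E_m\varphi\,dw=\int\varphi f_w\,dx$. The \emph{WAP test} for $w$ is
the conditional test based on $f_w(x)/f_S(s)$, where $f_S$ is the $N(0,I_k)$
density. These are the tests to which Theorem 3 of MSR refers.

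\section{Invariance and the Reverse Regression}\label{main}

\subsection{The Group and the CIL Test}

Let $g_1$ be a nonsingular $k\times k$ matrix, and let
$g_{11},g_{21},g_{22}$ be scalars with $g_{11}g_{22}\neq0$. The
transformations of MSR are
\begin{equation}\label{G}
(x,\Sigma_0)\mapsto(x^*,\Sigma_0^*)=(Gx,G\Sigma_0G'),\qquad
G=\begin{pmatrix}g_{11}&0\\ g_{21}&g_{22}\end{pmatrix}\otimes g_1 .
\end{equation}
A test is \emph{invariant} if it takes the same value at $(x,\Sigma_0)$ and
$(x^*,\Sigma_0^*)$, for all $x$, $\Sigma_0$, and $G$.

Define
\[
A_\Delta=(\Delta,1)'\otimes I_k,\qquad
J_\Delta=A_\Delta'\Sigma_0^{-1}A_\Delta,\qquad
Q_\Delta=x'\Sigma_0^{-1}A_\Delta J_\Delta^{-1}A_\Delta'\Sigma_0^{-1}x .
\]
Then $m=A_\Delta\mu$, and $Q_\Delta$ is the squared length of the projection
of $\Sigma_0^{-1/2}x$ on the column space of $\Sigma_0^{-1/2}A_\Delta$. The
\emph{CIL test} is the conditional test based on\footnote{This is the
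definition in Section 3.2 of MSR. The display in their Theorem 3 has
$-\frac12$ in place of $\frac12$ in the exponent. That sign is a misprint:
integrating the likelihood gives $\frac12$, as (\ref{gauss}) confirms.}
\begin{equation}\label{IL}
IL=\int_{-\infty}^{\infty}e^{\frac12(Q_\Delta-T'T)}
(\det J_\Delta)^{-1/2}\,|\Delta|^{k-2}\,d\Delta .
\end{equation}

\subsection{One Family of Statistics}

For $\Delta\neq0$, let $\theta=1/\Delta$ and $\nu=\Delta\mu$. These are the
structural and first-stage parameters of the reverse IV regression, that of
$y_2$ on $y_1-\beta_0y_2$. For fixed $\Delta$ we have
$d\nu=|\Delta|^kd\mu$, while $d\theta=\Delta^{-2}d\Delta$ as measures. Hence
\begin{equation}\label{flat}
m=\begin{pmatrix}\nu\\ \theta\nu\end{pmatrix}
\qquad\text{and}\qquad
|\Delta|^{k-2}\,d\mu\,d\Delta=d\nu\,d\theta .
\end{equation}
The omitted sets $\{\Delta=0\}$ and $\{\theta=0\}$ have measure zero. The
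weight of MSR is therefore the flat weight for the reverse regression.

For $\tau>0$, with $m$ as in (\ref{flat}), define
\begin{equation}\label{L}
L_\tau(x,\Sigma_0)=\int_{\mathbb{R}}\int_{\mathbb{R}^k}
\exp\Big\{m'\Sigma_0^{-1}x-\frac{\tau}{2}\,m'\Sigma_0^{-1}m\Big\}
\,d\nu\,d\theta .
\end{equation}
Let $\phi_\tau$ be the conditional test based on $L_\tau$, and let
$\kappa_\tau$ be its critical value function. For $n=1,2,\dots$, define the
weight
\begin{equation}\label{w}
dw_n=\frac{1}{L_{1/n}(0,\Sigma_0)}
\exp\Big\{-\frac{1}{2n}\,m'\Sigma_0^{-1}m\Big\}\,
|\Delta|^{k-2}\,d\mu\,d\Delta .
\end{equation}
The next lemma identifies the members of this family.

\begin{lemma}\label{lem}
For every $\tau>0$ we have $0<L_\tau<\infty$, so each $w_n$ is a probability
measure. The CIL test is $\phi_1$, and the WAP test for $w_n$ is
$\phi_{1+1/n}$.
\end{lemma}

\subsection{An Invariant Limit of WAP Tests}

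\begin{theorem}\label{thm}
For every $k\geq2$, $\alpha\in(0,1)$, and positive definite $\Sigma_0$:
\newline
\emph{(i)} The CIL test and the WAP tests for $w_1,w_2,\dots$ are invariant;
\newline
\emph{(ii)} All of these tests are similar;
\newline
\emph{(iii)} The WAP tests converge to the CIL test at every $x$ with
$IL\neq\kappa_{IL}(T,\Sigma_0)$. The remaining $x$ form a Lebesgue null set,
and the power functions converge at every $(\Delta,\mu)$; and
\newline
\emph{(iv)} The WAP test for $w_n$ maximizes $w_n$-weighted-average power
among similar tests.
\end{theorem}

\noindent\textbf{Comments: 1.} Parts (i) and (iii) contain Theorem 3 of MSR.
Part (iv) is the known optimality of WAP tests (Moreira and Moreira, 2019).
The other parts do not use it, and we include its standard proof to keep the
paper self-contained.

\medskip\noindent\textbf{2.} The approximating tests are explicit. Rescaling
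$\nu$ in (\ref{L}) gives
$L_\tau(x,\Sigma_0)=\tau^{-k/2}L_1(x/\sqrt{\tau},\Sigma_0)$. So the WAP test
for $w_n$ is the conditional test whose statistic is $IL$ computed from the
shrunken data $\sqrt{n/(n+1)}\,R_0$.

\medskip\noindent\textbf{3.} Other proper weights give the same limit.
Replace the exponential in (\ref{w}) by any functions $0\leq h_n\uparrow1$
with $0<\iint h_n\,d\nu\,d\theta<\infty$, and renormalize. The proofs of
(ii)--(iv) apply unchanged once $L_{1+1/n}$ is replaced by the integral
$L_1$ with the factor $h_n$ inserted. This covers truncation of
$(\Delta,\mu)$ to $[-n,n]^{k+1}$, which does not depend on $\Sigma_0$. The
Gaussian choice has the advantage that every test in the sequence is
invariant.

\medskip\noindent\textbf{4.} Power converges uniformly on bounded parameter
sets. Indeed, the Cauchy--Schwarz inequality gives
$(E_m|\phi_\tau-\phi_1|)^2\leq e^{m'\Sigma_0^{-1}m}E_0|\phi_\tau-\phi_1|$.

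\medskip\noindent\textbf{5.} The condition $k\geq2$, which MSR also impose,
is necessary. For $k=1$, the integral (\ref{IL}) diverges at $\Delta=0$.

\section{Conclusion}\label{end}

The CIL statistic integrates the likelihood against a flat weight in the
reverse regression. This accounts for the exponent $k-2$: the $k$ comes from
rescaling the first stage, and the $-2$ from inverting $\Delta$. It also
accounts for the invariance. The null hypothesis sits at $\theta=\infty$,
and the linear-fractional maps that fix infinity are the affine ones. Like
the theorem of MSR, our result concerns the Gaussian model with known
variance, and it makes no claim about admissibility of the limit.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem}]
Use (\ref{flat}) to write (\ref{L}) as an integral over $(\Delta,\mu)$, with
$m=A_\Delta\mu$. Apply the Gaussian integral
$\int e^{\mu'y-\mu'J\mu/2}d\mu=(2\pi)^{k/2}(\det J)^{-1/2}e^{y'J^{-1}y/2}$
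with $y=A_\Delta'\Sigma_0^{-1}x$ and $J=\tau J_\Delta$. This gives
\begin{equation}\label{gauss}
L_\tau=(2\pi/\tau)^{k/2}\int_{-\infty}^{\infty}e^{Q_\Delta/(2\tau)}
(\det J_\Delta)^{-1/2}\,|\Delta|^{k-2}\,d\Delta .
\end{equation}
We have $Q_\Delta\leq x'\Sigma_0^{-1}x$ and
$J_\Delta\geq\lambda(1+\Delta^2)I_k$, where $\lambda>0$ is the smallest
eigenvalue of $\Sigma_0^{-1}$. Since $k\geq2$, the integrand is at most a
constant times $(1+\Delta^2)^{-1}$. So $L_\tau$ is finite, and it is clearly
positive.

At $\tau=1$, (\ref{gauss}) reads $L_1=(2\pi)^{k/2}e^{T'T/2}IL$, so $\phi_1$
is the CIL test. Next, integrating
$f_m=f_0\exp\{m'\Sigma_0^{-1}x-\frac12m'\Sigma_0^{-1}m\}$ against $w_n$
gives
\begin{equation}\label{fw}
f_{w_n}=f_0\,L_{1+1/n}\big/L_{1/n}(0,\Sigma_0).
\end{equation}
Because $x'\Sigma_0^{-1}x=s's+t't$, the ratio $f_0/f_S$ depends only on
$(t,\Sigma_0)$. So the WAP test for $w_n$ is $\phi_{1+1/n}$.
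\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem}, we may work with the tests $\phi_\tau$.

\medskip\noindent\emph{(i) Invariance.} If $m$ has coordinates
$(\theta,\nu)$, then $Gm$ has coordinates
\[
\theta^*=(g_{21}+g_{22}\theta)/g_{11},\qquad \nu^*=g_{11}g_1\nu .
\]
This is an affine bijection, so its absolute Jacobian is a constant
$\chi>0$. The integrand of (\ref{L}) is unchanged when $(m,x,\Sigma_0)$ is
replaced by $(Gm,Gx,G\Sigma_0G')$. Therefore
$L_\tau(x^*,\Sigma_0^*)=\chi L_\tau(x,\Sigma_0)$.

Let $W^*$ be the matrix $W$ computed from $\Sigma_0^*$. The pair $(S,T)$ is
transformed by $O=W^*GW^{-1}$. This matrix is block lower triangular, as its
three factors are. It is orthogonal, because
$OO'=W^*\Sigma_0^*W^{*\prime}=I_{2k}$. So $O'=O^{-1}$ is block lower
triangular too, and $O=\mathrm{diag}(O_1,O_2)$ with $O_1$ and $O_2$
orthogonal. Thus
\[
L_\tau(O_1s,O_2t,\Sigma_0^*)=\chi L_\tau(s,t,\Sigma_0)
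\qquad\text{for all }s,t .
\]
Since $O_1U$ has the same law as $U$, (\ref{kappa}) gives
$\kappa_\tau(O_2t,\Sigma_0^*)=\chi\kappa_\tau(t,\Sigma_0)$. Both sides of
$L_\tau>\kappa_\tau$ are multiplied by $\chi$, so $\phi_\tau$ is invariant.

\medskip\noindent\emph{(ii) Similarity.} From now on, fix $\Sigma_0$ and
drop it from the notation. Fix $t$ as well, and let $s=s_0+rb$,
$r\in\mathbb{R}$, run along a line with direction $b\neq0$. Since
$m'\Sigma_0^{-1}x=(Wm)'(Wx)$, the integrand of (\ref{L}) is
$\exp(r\,b'\Sigma_{11}^{-1/2}\nu)$ times a positive factor free of $r$. It
is strictly convex in $r$ for all $\nu$ outside a hyperplane. Hence
$L_\tau(\cdot,t)$ is strictly convex on every line, and takes each value at
most twice there. By Fubini's theorem,
\begin{equation}\label{ties}
\{s:L_\tau(s,t)=c\}\text{ is a Lebesgue null set for all }t\text{ and }c .
\end{equation}
So $L_\tau(U,t)$ has no atoms, and $E\phi_\tau(U,t)=\alpha$ for every $t$.
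Averaging over $T$ under the null shows that $\phi_\tau$ is similar.

\medskip\noindent\emph{(iii) Convergence.} By monotone convergence in
(\ref{L}), $L_{1+1/n}\uparrow L_1$ everywhere. For fixed $t$, the quantiles
$\kappa_{1+1/n}(t)$ therefore increase to some $c\leq\kappa_1(t)$. The
events $\{L_{1+1/n}(U,t)\leq c\}$ have probability at least $1-\alpha$ and
decrease to $\{L_1(U,t)\leq c\}$. Hence $\kappa_1(t)\leq c$, and
\[
L_{1+1/n}-\kappa_{1+1/n}\longrightarrow L_1-\kappa_1\qquad\text{everywhere.}
\]
So $\phi_{1+1/n}\to\phi_1$ wherever $L_1\neq\kappa_1$, that is, wherever
$IL\neq\kappa_{IL}$. The remaining set is null by (\ref{ties}) and Fubini's
theorem. Bounded convergence gives $E_m\phi_{1+1/n}\to E_m\phi_1$ for
every $m$.

\medskip\noindent\emph{(iv) Optimality.} Put $\tau=1+1/n$, and let $\varphi$
be similar. The normal location family is complete: a bounded measurable
function with mean zero under $N(\eta,I_k)$ for all $\eta\in\mathbb{R}^k$
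vanishes almost everywhere (Lehmann and Romano, 2005, Theorem 4.3.1). Hence
$E\varphi(U,t)=\alpha=E\phi_\tau(U,t)$ for almost every $t$. It follows
that, almost surely,
\[
E_0[(\phi_\tau-\varphi)L_\tau\mid T]
=E_0[(\phi_\tau-\varphi)(L_\tau-\kappa_\tau(T))\mid T]\geq0,
\]
because the last integrand is nonnegative. By (\ref{fw}),
$E_0L_\tau<\infty$, and taking expectations gives
$\int(\phi_\tau-\varphi)f_{w_n}\,dx\geq0$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Andrews, D. W. K., M. J. Moreira, and J. H. Stock (2006): ``Optimal
Two-Sided Invariant Similar Tests for Instrumental Variables Regression,''
\emph{Econometrica}, 74, 715--752.
\item Andrews, D. W. K., and W. Ploberger (1994): ``Optimal Tests When a
Nuisance Parameter Is Present Only Under the Alternative,''
\emph{Econometrica}, 62, 1383--1414.
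\item Andrews, I., and A. Mikusheva (2022): ``Optimal Decision Rules for
Weak GMM,'' \emph{Econometrica}, 90, 715--748.
\item Chamberlain, G. (2007): ``Decision Theory Applied to an Instrumental
Variables Model,'' \emph{Econometrica}, 75, 609--652.
\item Hahn, J., and J. Hausman (2002): ``A New Specification Test for the
Validity of Instrumental Variables,'' \emph{Econometrica}, 70, 163--189.
\item Kleibergen, F., and E. Zivot (2003): ``Bayesian and Classical
Approaches to Instrumental Variable Regression,'' \emph{Journal of
Econometrics}, 114, 29--72.
\item Lehmann, E. L., and J. P. Romano (2005): \emph{Testing Statistical
Hypotheses}, 3rd ed. New York: Springer.
\item Matthes, T. K., and D. R. Truax (1967): ``Tests of Composite
Hypotheses for the Multivariate Exponential Family,'' \emph{Annals of
Mathematical Statistics}, 38, 681--697.
\item Moreira, H., and M. J. Moreira (2019): ``Optimal Two-Sided Tests for
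Instrumental Variables Regression with Heteroskedastic and Autocorrelated
Errors,'' \emph{Journal of Econometrics}, 213, 398--433.
\item Moreira, M. J. (2003): ``A Conditional Likelihood Ratio Test for
Structural Models,'' \emph{Econometrica}, 71, 1027--1048.
\item Moreira, M. J., M. Sharifvaghefi, and G. Ridder (2020): ``Optimal
Invariant Tests in an Instrumental Variables Regression With Heteroskedastic
and Autocorrelated Errors,'' arXiv:2008.13042; see also arXiv:1705.00231.
\item Schlemper, G., and M. J. Moreira (2026): ``Confidence Sets under Weak
Identification: Theory and Practice,'' arXiv:2604.04279.
\end{list}

\end{document}
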